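\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, mathrsfs, tikz}
\usepackage{hyperref}

\theoremstyle{plain}
  \newtheorem{Thm}{Theorem}[section]
  \newtheorem{Lma}[Thm]{Lemma}
  \newtheorem{Cor}[Thm]{Corollary}
  \newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
  \newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
  \newtheorem{Rem}[Thm]{Remark}

\newcommand{\fm}{{\mathfrak m}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Frobenius complexity by subdividing a simplex]
{\bf The Frobenius complexity of determinantal rings by subdividing a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Enescu and Yao on the Frobenius
complexity of the ring defined by the $2\times2$ minors of a generic
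$d\times(d-1)$ matrix. Subdivide a simplex, discard the pieces that are
upright copies of it, and repeat on what is left. We show that the number of
pieces discarded at step $e$ is the number of generators that the ring of
Frobenius operators needs in degree $e$. The values found by Enescu and Yao
then follow from the usual dissections of a triangle, a tetrahedron and an
octahedron. For $d=3$, the Frobenius complexity is the dimension of a
Sierpi\'nski triangle.
\end{abstract}

\maketitle

\section{Introduction}

All rings in this paper have prime characteristic $p$, and
$\N=\{0,1,\dotsc\}$. Let $(R,\fm,k)$ be a complete Noetherian local ring and
$E$ the injective hull of $k$. The additive maps $\phi\colon E\to E$ with
$\phi(rz)=r^{p^e}\phi(z)$ for $r\in R$, $z\in E$ form a module $\sF^e(E)$.
Composition makes $\sF(E)=\bigoplus_{e\ge0}\sF^e(E)$ a graded ring with
$\sF^0(E)=R$, the ring of Frobenius operators of Lyubeznik and
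Smith~\cite{LS}.

Katzman, Schwede, Singh and Zhang~\cite{KSSZ} described $\sF(E)$ for normal
$R$, and showed that it is not finitely generated when $R$ is defined by the
$2\times2$ minors of a generic $3\times2$ matrix. Enescu and Yao~\cite{EY1}
introduced the Frobenius complexity $\cx_F(R)$ to measure how fast new
generators appear. Their main computation, \cite[Theorem~5.6]{EY1}, concerns
the complete ring $S_d$ defined by the $2\times2$ minors of a generic
$d\times(d-1)$ matrix. It reduces the problem to a polynomial ring, shows that
finite generation fails for every $d\ge3$, and gives
\[
\cx_F(S_3)=\log_p\binom{p+1}{2},\qquad
\cx_F(S_4)=\log_2(5+\sqrt5)\ \text{ when } p=2.
\]
Their proof counts monomials by the carries that occur when the exponents are
added in base $p$. They extended this method to other matrix sizes
in~\cite{EY2}. The generating functions of the resulting sequences were
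studied by \`Alvarez Montaner~\cite{AM} and, for polynomial rings with
general gradings, by Enescu and Yao~\cite{EY3}.

Our purpose is to give a simpler proof of all five parts of
\cite[Theorem~5.6]{EY1}; see Theorem~\ref{thm:main}. Nakayama's lemma gives
the reduction to a polynomial ring (Lemma~\ref{lma:fiber}), in place of the
nearly onto homomorphisms of~\cite{EY1}. We then draw each monomial as a small
simplex inside a fixed one, and observe that a monomial factors exactly when
its simplex lies inside the simplex of an earlier monomial
(Proposition~\ref{prop:discard}). The generators can now be counted from a
picture, with no base $p$ expansions, sums over sequences of carries or
generating functions. We quote only the two theorems on anticanonical covers
that are also the starting point in~\cite{EY1}. The same picture gives, in a
few lines, the limit formula of~\cite{EY2}; see Proposition~\ref{prop:limit}.

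Some of the ingredients have appeared elsewhere. Page~\cite{Pa} used the
anticanonical cover modulo the maximal ideal to study Frobenius complexity.
The pieces of our subdivision are the classical hypersimplices, and their
connection with carries is known in combinatorics; see~\cite{Ho,DF}.
Remark~\ref{rem:compare} compares our argument with the earlier methods.

For a vector $v$ we write $|v|$ for the sum of its coordinates, and
$\lfloor v\rfloor$ for the vector of their integer parts.

\section{The complexity sequence}

We begin with the definitions from \cite{EY1} and \cite{KSSZ}.

\begin{Def}
For an $\N$-graded ring $A$, let $G_e$ be the subring generated by
$A_0,\dotsc,A_e$, and let $k_e$ be the least number of homogeneous elements
that generate $G_e$ over $A_0$. Suppose that every $k_e$ is finite. The
\emph{complexity sequence} of $A$ is given by $c_0(A)=0$ and
$c_e(A)=k_e-k_{e-1}$ for $e\ge1$. Put
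\[
\cx(A)=\inf\{\lambda>0: c_e(A)=O(\lambda^e)\}
\quad\text{and}\quad
\cx_F(R)=\log_p\cx(\sF(E)).
\]
\end{Def}

If $A$ is finitely generated over $A_0$, then $A=G_n$ for some $n$, so
$c_e(A)=0$ for $e>n$.

\begin{Def}
For a commutative $\N$-graded ring $\sR$, the graded ring $T=T(\sR)$ has
components $T_e=\sR_{p^e-1}$ and product $a*b=ab^{p^e}$ for $a\in T_e$,
$b\in T$. We write $T_i*T_j$ for the additive span of the products $a*b$ with
$a\in T_i$, $b\in T_j$, and set
\[
D_e=\sum_{0<j<e}T_{e-j}*T_j.
\]
This is an $\sR_0$-submodule of $T_e$.
\end{Def}

\begin{Lma}\label{lma:fiber}
Suppose that $\sR_0=(R,\fm,k)$ is local and that each $\sR_n$ is a finitely
generated $R$-module. Then
\[
c_e(T)=\dim_k T_e/(D_e+\fm T_e)\quad\text{for all } e\ge1.
\]
In particular, $c_e(T(\sR))=c_e(T(\sR/\fm\sR))$ for all $e$.
\end{Lma}

\begin{proof}
Let $X$ be a set of homogeneous elements of $G_n$ of positive degree, and let
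$B$ be the subring generated by $R$ and $X$. Since $a*r=r^{p^i}a$ for
$a\in T_i$ and $r\in R$, the products of elements of $X$ span $B$ over $R$.
So if $e\ge1$ and $B_i=T_i$ for all $i<e$, then $B_e=D_e+R(X\cap T_e)$. By
induction, $B=G_n$ if and only if $X\cap T_e$ generates the $R$-module
$T_e/D_e$ for $1\le e\le n$. Nakayama's lemma now gives
$k_n=\sum_{e=1}^n\dim_kT_e/(D_e+\fm T_e)$, which proves the formula. These
quotients do not change when $\sR$ is replaced by $\sR/\fm\sR$.
\end{proof}

\section{T-construction and subdivisions of a simplex}

In this section $K$ is a field, $d\ge3$, and $T=T(K[x_1,\dotsc,x_d])$ for the
standard grading. Write $c_{d,e}=c_e(T)$. The Frobenius map is additive, so
$T_{e-j}*T_j$ is spanned over $K$ by products of monomials. By
Lemma~\ref{lma:fiber}, for $e\ge1$ the number $c_{d,e}$ therefore counts the
monomials of degree $p^e-1$ that lie in no $T_{e-j}*T_j$ with $0<j<e$.

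Consider the slices of the open unit cube
\[
P_s=\{v\in(0,1)^d:|v|=s\},\qquad s=1,\dotsc,d-1.
\]
The first slice is an open simplex, which we call $\Delta$. The last is the
inverted simplex $(1,\dotsc,1)-\Delta$.

\begin{Def}
The \emph{cells of level $e$} are the open pieces into which $\Delta$ is cut
by the cubical grid of mesh $p^{-e}$. They are the sets
\[
p^{-e}(\alpha+P_s),\qquad \alpha\in\N^d,\quad s=p^e-|\alpha|\in\{1,\dotsc,d-1\}.
\]
We call $\alpha$ the \emph{corner} of the cell and $s$ its \emph{type}. A cell
is \emph{upright} if it has type $1$, and \emph{inverted} if it has type
$d-1$.
\end{Def}

Thus the monomials $x^\alpha\in T_e$ correspond to the upright cells of level
$e$. The grids are nested, so for $j\le e$ the cell of level $e$ with corner
$\alpha$ lies in exactly one cell of level $j$, the one with corner
$\lfloor\alpha/p^{e-j}\rfloor$.

Start with $\Delta$. At step $e=1,2,\dotsc$, cut whatever remains into cells
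of level $e$ and discard the upright ones; see Figure~\ref{fig}.

\begin{Prop}\label{prop:discard}
Exactly $c_{d,e}$ cells are discarded at step $e$.
\end{Prop}

\begin{proof}
Let $x^\alpha\in T_e$, let $0<j<e$, and put $q=p^{e-j}$. Then
$x^\alpha\in T_{e-j}*T_j$ if and only if $x^\alpha$ is divisible by the $q$th
power of a monomial of degree $p^j-1$, because the cofactor automatically has
degree $q-1$. This happens if and only if
$|\lfloor\alpha/q\rfloor|\ge p^j-1$. The inequality says that the cell of
level $j$ containing the cell of $x^\alpha$ has type at most $1$, that is, it
is upright. Hence $c_{d,e}$ counts the upright cells of level $e$ that lie in
no upright cell of level $1,\dotsc,e-1$. These are the cells discarded at
step $e$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(0.75cm,0cm)},y={(0.375cm,0.65cm)}]
\fill[gray!55] (4,0)--(4,4)--(0,4)--cycle;
\foreach \xa/\ya/\sd/\nb in
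  {0/0/4/1,4/0/4/1,0/4/4/1,2/2/2/2,3/1/1/3,3/3/1/3,1/3/1/3}
{
  \filldraw[fill=white] (\xa,\ya)--(\xa+\sd,\ya)--(\xa,\ya+\sd)--cycle;
  \node at (\xa+\sd/3,\ya+\sd/3) {\scriptsize $\nb$};
}
\end{tikzpicture}
\caption{The first three steps for $K[x,y,z]$ with $p=2$. The discarded
triangles are the generators $x,y,z$ (step~1), $xyz$ (step~2), and
$xy^3z^3$, $x^3yz^3$, $x^3y^3z$ (step~3).}
\label{fig}
\end{figure}

After rescaling, every cell of type $s$ is cut at the next level in the same
way: it becomes $P_s$, cut along the hyperplanes $v_i\in\frac1p\mathbb Z$. In
coordinates, if the cell has corner $\alpha$, its pieces have
\[
\text{corner } p\alpha+\gamma\ \text{ and type } ps-|\gamma|, \tag{$\dagger$}
\]
where $\gamma$ runs over the vectors in $\{0,\dotsc,p-1\}^d$ with
$1\le ps-|\gamma|\le d-1$. The reflection $v\mapsto(1,\dotsc,1)-v$ preserves
the cutting hyperplanes and exchanges the types $s$ and $d-s$.

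\begin{Cor}\label{cor:triangle}
For $e\ge2$ and $d\ge3$ we have
\[
c_{d,e}\ge c_{3,e}=\binom p2^2\binom{p+1}2^{e-2}>0.
\]
\end{Cor}

\begin{proof}
For $d=3$ the cells are triangles. A triangle is cut into $\binom{p+1}2$
triangles of its own orientation and $\binom p2$ of the opposite orientation.
(Count the $\gamma$ with $|\gamma|=p-1$ and $|\gamma|=p-2$ in $(\dagger)$, and
reflect.) Step~$1$ leaves $\binom p2$ inverted triangles, and each later step
multiplies their number by $\binom{p+1}2$. So $\binom p2\binom{p+1}2^{e-2}$ of
them remain after step $e-1$, and step $e$ discards $\binom p2$ upright
triangles from each.

The inequality holds because the factors of a monomial in $x_1,x_2,x_3$
involve no other variable.
\end{proof}

\begin{Cor}\label{cor:tetra}
If $p=2$, then
$c_{4,e+1}=\frac25\big((5+\sqrt5)^e+(5-\sqrt5)^e\big)$ for all $e\ge1$.
\end{Cor}

\begin{proof}
For $d=4$ the cells of types $1$, $2$, $3$ are upright tetrahedra, octahedra
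and inverted tetrahedra. A tetrahedron is cut into four tetrahedra of its own
orientation and one octahedron. An octahedron is cut into six octahedra and
four tetrahedra of each orientation. (By $(\dagger)$, a cell of type $s$ has
$\binom4{2s-t}$ pieces of type $t$.) Suppose that $a_e$ octahedra and $b_e$
inverted tetrahedra remain after step $e$. Then $a_1=1$, $b_1=0$ and
\[
a_{e+1}=6a_e+b_e,\qquad b_{e+1}=4a_e+4b_e,\qquad c_{4,e+1}=4a_e.
\]
Eliminating $b_e$ gives $a_{e+2}=10a_{e+1}-20a_e$, with $a_1=1$ and $a_2=6$.
Hence $a_e=\frac1{10}\big((5+\sqrt5)^e+(5-\sqrt5)^e\big)$.
\end{proof}

\section{Determinantal rings}

The \emph{anticanonical cover} of a normal domain with canonical ideal
$\omega$ is the graded ring $\bigoplus_{i\ge0}\omega^{(-i)}$ of reflexive
powers. Here are the two results that we quote.

\begin{Thm}[{\cite[Theorem~3.3]{KSSZ}}]\label{thm:KSSZ}
If $R$ is a complete normal local ring with anticanonical cover $\sR$, then
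$\sF(E)\cong T(\sR)$ as graded rings.
\end{Thm}

Let $K$ be a field and $d>n\ge2$. For $i\ge0$, let $A_i$ be the $K$-span of
the monomials $x^\alpha y^\beta\in K[x_1,\dotsc,x_d,y_1,\dotsc,y_n]$ with
$|\alpha|-|\beta|=i(d-n)$. Then $A_0$ is the Segre product of
$K[x_1,\dotsc,x_d]$ and $K[y_1,\dotsc,y_n]$. It is the normal Cohen--Macaulay
domain defined by the $2\times2$ minors of a generic $d\times n$ matrix.

\begin{Thm}[{\cite[page~430]{Wa}}]\label{thm:Wa}
The graded ring $A=\bigoplus_{i\ge0}A_i$ is isomorphic to the anticanonical
cover of $A_0$.
\end{Thm}

Let $(S_{d,n},\fm)$ be the completion of $A_0$ at the maximal ideal generated
by the products $x_iy_j$. It is normal because $A_0$ is excellent. Canonical
modules and reflexive powers commute with completion, so its anticanonical
cover is $\sR_{d,n}=A\otimes_{A_0}S_{d,n}$. A monomial of $A$ that involves
some $y_j$ also involves some $x_i$, and so is a multiple of $x_iy_j$ in $A$.
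Reducing modulo $\fm$ therefore amounts to setting $y=0$:
\[
\sR_{d,n}/\fm\sR_{d,n}\cong\bigoplus_{i\ge0}K[x_1,\dotsc,x_d]_{i(d-n)}.
\tag{$\ddagger$}
\]
Write $S_d=S_{d,d-1}$ and $\sR_d=\sR_{d,d-1}$, and let $E_d$ be the injective
hull of $K$ over $S_d$.

\begin{Thm}[{Enescu and Yao, \cite[Theorem~5.6]{EY1}}]\label{thm:main}
For every field $K$ of characteristic $p>0$ and every $d\ge3$, the following
hold.
\begin{enumerate}
\item $c_e(T(\sR_d))=c_e(T(K[x_1,\dotsc,x_d]))$ for all $e$.
\item $\cx_F(S_d)=\log_p\cx(T(K[x_1,\dotsc,x_d]))$.
\item No finite set generates the ring $\sF(E_d)$ over $\sF^0(E_d)=S_d$.
\item $\cx_F(S_3)=1+\log_p(p+1)-\log_p2$, which tends to $2$ as $p\to\infty$.
\item In characteristic $2$, $\cx_F(S_4)=\log_2(5+\sqrt5)$.
\end{enumerate}
\end{Thm}

\begin{proof}
By $(\ddagger)$ we have $\sR_d/\fm\sR_d\cong K[x_1,\dotsc,x_d]$, so
Lemma~\ref{lma:fiber} gives (1). Theorem~\ref{thm:KSSZ} then shows that
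$c_e(\sF(E_d))=c_{d,e}$, which gives (2). By Corollary~\ref{cor:triangle},
these numbers are positive for all $e\ge2$, and
$\cx(\sF(E_3))=p(p+1)/2$. This proves (3) and (4). For $p=2$,
Corollary~\ref{cor:tetra} gives $\cx(\sF(E_4))=5+\sqrt5$, which is (5).
\end{proof}

The rest of the paper is not needed for Theorem~\ref{thm:main}. We first
recover the limit computed in~\cite{EY2}.

\begin{Prop}\label{prop:limit}
If $d>n\ge2$ and $p\ge d$, then
\[
d-1-\log_p\big((d-1)!\big)\le\cx_F(S_{d,n})\le d-1.
\]
In particular, $\cx_F(S_{d,n})\to d-1$ as $p\to\infty$.
\end{Prop}

\begin{proof}
Put $r=d-n$, so that $1\le r<d-1$. By Theorem~\ref{thm:KSSZ} and
Lemma~\ref{lma:fiber}, we may work with the ring $T$ built from the right side
of $(\ddagger)$. The upper bound follows from
$c_e(T)\le\dim_KT_e=O(p^{e(d-1)})$.

For the lower bound, cut $r\Delta$ in place of $\Delta$. The cell of level $e$
with corner $\alpha$ now has type $rp^e-|\alpha|$, so $(\dagger)$ still holds
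and the monomials of $T_e$ correspond to the cells of level $e$ and type $r$.
As in Proposition~\ref{prop:discard}, $x^\alpha\in T_{e-j}*T_j$ if and only if
$|\lfloor\alpha/p^{e-j}\rfloor|\ge r(p^j-1)$, that is, if and only if the cell
of level $j$ containing the cell of $x^\alpha$ has type at most $r$.

Since $p\ge d$, there is an inverted cell of level $1$. By $(\dagger)$ and
reflection, an inverted cell has $N=\binom{p+d-2}{d-1}$ inverted pieces and at
least one piece of every type. For $e\ge2$, follow inverted cells down to
level $e-1$ and then take a piece of type $r$. This gives
$c_e(T)\ge N^{e-2}$, and $N\ge p^{d-1}/(d-1)!$.
\end{proof}

\begin{Rem}\label{rem:compare}
\begin{enumerate}
\item Let $d=3$. Inside each triangle left by step~$1$, our procedure is the
usual construction of the base $p$ Sierpi\'nski triangle, the limiting shape
of Pascal's triangle modulo $p$. Its dimension is $\log_p\binom{p+1}2$;
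see~\cite{Wo}. This explains the value of $\cx_F(S_3)$.

\item In Proposition~\ref{prop:discard}, the type of the cell of level $j$ is
one more than the carry into the $p^{e-j}$ place when the exponents of
$x^\alpha$ are added. The recursion in Corollary~\ref{cor:tetra} is
accordingly the transpose of the one in \cite[Example~3.9]{EY1}. There it is
derived from a criterion on truncated base $p$ expansions and a sum over all
sequences of carries (\cite[Propositions~3.2, 3.3, 3.7 and
Discussion~3.8]{EY1}). Here the nesting of the grids replaces those steps.

\item The picture also yields the generating function, which is the subject of
\cite{AM} and \cite{EY3}. We have seen only the opening of \cite{EY3}; the
following formulas may well be contained in it, and we claim no novelty for
them. There are $h_e=\binom{p^e+d-2}{d-1}$ upright cells of level $e$. For
$e\ge1$ each lies in exactly one discarded cell, and a cell discarded at step
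$i\le e$ contains $h_{e-i}$ of them. Thus $h_e=\sum_{i=1}^ec_{d,i}h_{e-i}$.
Writing $\binom{z+d-2}{d-1}=\sum_{j=1}^{d-1}w_jz^j$, we get
\[
\sum_{e\ge1}c_{d,e}t^e
=1-\bigg(\sum_{j=1}^{d-1}\frac{w_j}{1-p^jt}\bigg)^{-1}.
\]
For $d=3$ the only finite pole is $2/(p^2+p)$. For $d=4$ and $p=2$ the finite
poles are $1/(5\pm\sqrt5)$. This is a check on
Corollaries~\ref{cor:triangle} and~\ref{cor:tetra}.
\end{enumerate}
\end{Rem}

\begin{thebibliography}{KSSZ}

\bibitem[AM]{AM} J.~\`Alvarez Montaner,
\emph{Generating functions associated to Frobenius algebras},
arXiv:1802.07096.

\bibitem[DF]{DF} P.~Diaconis, J.~Fulman,
\emph{Carries, shuffling, and symmetric functions},
Adv.\ in Appl.\ Math.\ \textbf{43} (2009), 176--196.

\bibitem[EY1]{EY1} F.~Enescu, Y.~Yao,
\emph{The Frobenius complexity of a local ring of prime characteristic},
J.~Algebra \textbf{459} (2016), 133--156; arXiv:1401.0234.

\bibitem[EY2]{EY2} F.~Enescu, Y.~Yao,
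\emph{On the Frobenius complexity of determinantal rings},
J.~Pure Appl.\ Algebra \textbf{222} (2018), 414--432; arXiv:1503.03164.

\bibitem[EY3]{EY3} F.~Enescu, Y.~Yao,
\emph{Graded rings of rational twist in prime characteristic},
\url{https://math.gsu.edu/yyao/eprint/Polynomials.pdf}.

\bibitem[Ho]{Ho} J.~M.~Holte,
\emph{Carries, combinatorics, and an amazing matrix},
Amer.\ Math.\ Monthly \textbf{104} (1997), 138--149.

\bibitem[KSSZ]{KSSZ} M.~Katzman, K.~Schwede, A.~K.~Singh, W.~Zhang,
\emph{Rings of Frobenius operators},
Math.\ Proc.\ Cambridge Philos.\ Soc.\ \textbf{157} (2014), 151--167.

\bibitem[LS]{LS} G.~Lyubeznik, K.~E.~Smith,
\emph{On the commutation of the test ideal with localization and completion},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{353} (2001), 3149--3180.

\bibitem[Pa]{Pa} J.~Page,
\emph{The Frobenius complexity of Hibi rings},
arXiv:1706.04992.

\bibitem[Wa]{Wa} K.-i.~Watanabe,
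\emph{Infinite cyclic covers of strongly F-regular rings},
Contemp.\ Math.\ \textbf{159} (1994), 423--432.

\bibitem[Wo]{Wo} S.~Wolfram,
\emph{Geometry of binomial coefficients},
Amer.\ Math.\ Monthly \textbf{91} (1984), 566--571.

\end{thebibliography}
\end{document}
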